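\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Regular Graphs with the Fewest Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sarnak asked for the minimum number of spanning trees of a connected $k$-regular simple graph on $n$ vertices. We determine this number exactly, and find all extremal graphs, for every sufficiently large odd $k$ and every even $n\ge(k+1)^2$. The extremal graphs are spiders made of nearly complete blocks, and the number of legs is the residue of $n-1$ modulo $k+1$. Thus, unlike the graphs with minimum spectral gap, they are usually not path-like. For large even $k$ and large $n$ divisible by $k+1$, we show that a necklace is the only extremal graph.

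\medskip
\noindent{\bf AMS Mathematics Subject Classification (2010):} 05C05, 05C35, 05C50
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, except where we speak of multigraphs, which may have parallel edges but no loops. We write $|G|$ for the order of $G$ and $\tau(G)$ for its number of spanning trees. If $G$ is connected, then $|G|\tau(G)$ is the product of the nonzero eigenvalues of the Laplacian matrix $L(G)$. For a regular graph, the smallest factor in this product is the spectral gap.

The regular graphs minimizing that one factor are well understood. Guiduli \cite{G} and Brand, Guiduli, and Imrich \cite{BGI} found the cubic ones. Abdi, Ghorbani, and Imrich \cite{AGI} estimated their spectral gap and proved that the quartic ones are also path-like. The Aldous--Fill conjecture behind that work has since been proved by Zhu \cite{Z} and by Abdi and Ghorbani \cite{AG}. Our subject is the corresponding question for the whole product, which arose from the study of class numbers of function fields.

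\begin{problem}[Sarnak, see \cite{A}]\rm\label{prob}
Determine the least value $\tau_k(n)$ of $\tau(G)$ over all connected $k$-regular graphs $G$ on $n$ vertices.
\end{problem}

Earlier work concerns mainly the growth rate $c(k)=\liminf_n\tau_k(n)^{1/n}$. Alon \cite{A} proved that $c(k)=(1-o(1))k$, and used a necklace of near-cliques to bound $c(k)$ from above. Kostochka \cite{K} showed that $c(k)\ge k^{1-O(\log k/k)}$, and gave an almost exact bound for cubic graphs which yields $c(3)=2^{3/4}$. Sereni and Yilma \cite{SY} proved that $c(4)=75^{1/5}$; see \cite{XX} for a recent account. The exact minimum is known for regular {\em multigraphs}, by Pek\'arek, Sereni, and Yilma \cite{PSY}. For simple graphs we know of no earlier exact answer for any $k\ge4$.

Our extremal graphs are built from the following blocks. Let $M$ be $K_{k+1}$ minus an edge. For $1\le i\le k-2$ with $i\equiv k\pmod2$, let $Z_i$ be obtained from $K_{k+1}$ by deleting $(k-i)/2$ disjoint edges and joining a new vertex to their ends. The new vertex has degree $k-i$, and all others have degree $k$. Put $Z_k=K_1$. The Laplacian spectra of the complements give, for $i<k$,
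$$\tau(M)=(k-1)(k+1)^{k-2},\qquad \tau(Z_i)=\frac{k-i}{k+2}\,(k+1)^i\big(k(k+2)\big)^{(k-i)/2}.$$
For odd $k$, an {\em $i$-spider} is a $k$-regular graph consisting of one $Z_i$ and $i$ legs. Each leg is a chain of zero or more copies of $M$ followed by a copy of $Z_1$. Consecutive blocks are joined by bridges, and each leg is joined to $Z_i$ by a bridge. A {\em necklace} is a $k$-regular graph consisting of copies of $M$ joined by single edges in a cyclic order.

\begin{theorem}\label{odd}
Let $k$ be a sufficiently large odd integer and let $n\ge(k+1)^2$ be even. Define $i\in\{1,3,\ldots,k\}$ by $i\equiv n-1\pmod{k+1}$. Then
$$\tau_k(n)=\tau(Z_i)\,\tau(Z_1)^i\,\tau(M)^{(n-i(k+2)-|Z_i|)/(k+1)},$$
and the graphs attaining the minimum are exactly the $i$-spiders on $n$ vertices.
\end{theorem}

So the extremal graphs are path-like only when $n\equiv2\pmod{k+1}$. In even degree there are no bridges, and a factor $n$ appears.

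\begin{theorem}\label{even}
Let $k$ be a sufficiently large even integer and let $n\ge n_0(k)$ be divisible by $k+1$. Then $\tau_k(n)=\frac{n}{k-1}\tau(M)^{n/(k+1)}$, and only the necklace attains the minimum.
\end{theorem}

Our plan loosely resembles that of \cite{AGI}, which builds on \cite{G}. There, local moves that cannot increase the parameter reduce a graph to blocks, the vertices are processed in a suitable order, and the middle vertices of a block are eliminated by minimizing a quadratic form. Here effective resistance takes the place of the Fiedler vector. Our local move deletes an edge of large resistance instead of switching two edges (Lemma~\ref{cut}), and an ordering and an elimination appear in Lemma~\ref{sweep}. Weighting vertices by their missing degree goes back to \cite{K,SY}, and counting trees of dense graphs through the complement goes back to Kelmans and Chelnokov \cite{KC}.

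\section{Spanning trees of the building blocks}

Throughout, $k$ is large. Asymptotic notation refers to $k\to\infty$ and is uniform in all other variables. Put
$$m=k+1,\quad \ell=\ln m,\quad w=\ln\frac m{m-2},\quad \e=-\frac12\ln(1-m^{-2}),$$
$$\sigma=\frac{2\ell+w}m-\ln\Big(1+\frac1m\Big)-(m-2)\e=\frac{2\ell-3/2+o(1)}m.$$
Call a graph $H$ {\em admissible} if it is connected and all its degrees $d_v$ are at most $k$. Put $\delta_v=k-d_v$, and define integers $s,t,h,r,u,a$, depending on $H$, by
$$s=\sum_v\delta_v,\qquad t=|H|-m=hm+r\quad(0\le r<m),$$
$$u=t+s,\qquad a=r+s-2.$$
Note that $s\equiv k|H|\pmod 2$. We measure $\tau(H)$ by
$$y(H)=\ln\tau(H)-\frac{|H|}m\ln\tau(M),\qquad W(H)=\sigma r-y(H).$$
With $p=\tau(H)/m^{|H|-2}$, this becomes
\begin{equation}\label{W}
W(H)=-h(2\ell+w)-r\Big(\ln\Big(1+\frac1m\Big)+(m-2)\e\Big)-w-\ln p.
\end{equation}
In particular, $W(M)=0$, $W(K_1)=\ell-\ln(1+\frac1m)-(m-2)\e$, and $W(Z_i)=\gamma(i-1)$ for $i<k$, where
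$$\gamma(a)=\ln\frac{m-2}{m-2-a}-a\e.$$
For odd $k$ it follows that $y(Z_1)=\sigma$.

We use standard facts on electrical networks \cite[Chapters 2 and 4]{LP}. The effective resistance $\rho_H$ is a metric, it does not increase when edges are added, and $\rho_H(v,v')\ge1/d_v$ for $v\ne v'$. For an edge $e$ we have $\tau(H-e)=(1-\rho_H(e))\tau(H)$. The effective conductance between a vertex $v$ and a set $S$ is the minimum of $f^\top L(H)f$ subject to $f(v)=1$ and $f|_S=0$.

Suppose a connected $k$-regular graph $G$ is partitioned into connected induced subgraphs $H_1,H_2,\ldots$, called {\em parts}. Let $Q$ be the multigraph obtained by contracting the parts, and let $q=|E(Q)|-|Q|+1$. Spanning trees of $Q$ and of the parts combine to spanning trees of $G$, and $s(H_i)$ is the degree of $H_i$ in $Q$. Hence
\begin{equation}\label{parts}
y(G)\ge\ln\tau(Q)+\sum_iy(H_i),\qquad \sum_i(s(H_i)-2)=2q-2.
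\end{equation}

\begin{lemma}\label{multi}
Let $Q$ be a connected multigraph with $|Q|\ge2$.
\begin{itemize}
\item[\rm(i)] $\tau(Q)\ge|E(Q)|-|Q|+2$.
\item[\rm(ii)] If $Q$ has no bridge, then $\tau(Q)\ge|Q|$, and $\tau(Q)\ge2|Q|-2$ unless $Q$ is a cycle.
\item[\rm(iii)] A block of $Q$ with $d$ edges at some vertex has at least $d$ spanning trees, and at least $2d-1$ if it has more than two vertices.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Each edge outside a fixed spanning tree can be exchanged into it.

(ii) Build $Q$ from a cycle of length $c$ by adding ears. An ear with $j$ new vertices multiplies $\tau$ by at least $j+1$, so $\tau(Q)\ge c(|Q|-c+1)$. This settles the case $c<|Q|$. A spanning cycle with a chord has at least $2|Q|-1$ spanning trees.

(iii) Fix a spanning tree of the block minus the vertex. It extends by each of the $d$ edges. Any two of these edges with different ends can be added to it in exchange for one of its edges. If the block has more than two vertices, there are at least $d-1$ such pairs.
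\end{proof}

\subsection{Small graphs}

We call an admissible graph {\em small} if $t\ge0$, $s\ge1$, and $u\le m-2$. Then $h=0$ and $a=u-2$. An admissible graph with $t<0$ and $|H|\ge2$ has $s\ge|H|(m-|H|)$, whence
\begin{equation}\label{neg}
u\ge m-2\qquad\text{and}\qquad a\ge2m-4.
\end{equation}
We shall use the functions $g(x)=-\ln(1-x)-x$ and $c(x)=g(x)/x^2=\int_0^1\frac{z\,dz}{1-xz}$. The latter increases on $(-\infty,1)$. Its power series shows that $c(x)\ge\frac12+\frac x3$ and $(1-x)c(x)\le\frac12-\frac x6$ on $[0,1)$.

\begin{lemma}\label{small}
If $H$ is small, then $W(H)\le\gamma(a)$, with equality only for $H=M$ and $H=Z_s$.
\end{lemma}
\begin{proof}
Let $\mu_i$ be the eigenvalues of $mI-L(H)$ on ${\bf1}^\perp$. Taking traces gives
$$\sum\mu_i=u,\qquad\sum\mu_i^2=tm+s+\sum\delta_v^2.$$
The numbers $\mu_i+t$ are the eigenvalues of $L(\bar H)$ on ${\bf1}^\perp$, and the complement $\bar H$ has degrees $t+\delta_v$. The Laplacian eigenvalues of a graph are at most the largest sum of the degrees of two adjacent vertices \cite{AM}. Hence $\mu_i\le u$. Put $x=u/m$. As $p=(1+t/m)^{-1}\prod(1-\mu_i/m)$, equation \eqref{W} shows that $\Delta:=m^2(\gamma(a)-W(H))$ equals
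$$c(x)u^2-\sum c(\mu_i/m)\mu_i^2+\e m^2\big(t(m-2)-u+2\big)+m^2\ln\frac{(1+1/m)^t}{1+t/m}.$$
Note that $\frac12<\e m^2<\min\{c(x),1\}$.

\medskip\noindent{\bf Case 1.} $t=0$. If $s=2$, then $H=M$. Otherwise $s\ge4$. Since $\bar H$ has $s/2$ edges, we have $0\le\mu_i\le s/2+1$. Thus
$$\Delta\ge c(x)s(s/2-1)-\e m^2(s-2)>0.$$

\noindent{\bf Case 2.} $t=1$. If only one $\delta_v$ is positive, then $\bar H$ is a star together with disjoint edges, and $H=Z_s$. Otherwise $s\ge2$ and $\sum\delta_v^2\le(s-1)^2+1$. Let $\nu$ components of $\bar H$ be single edges. The other components have at most $\sum_{\delta_v>0}(2+\delta_v)\le3s$ vertices in total, so $\omega:=m-2\nu\le3s-1$. Each of $1$ and $-1$ occurs at least $\nu$ times among the $\mu_i$, and $c(1/m)+c(-1/m)=2\e m^2$. Using $c(\mu_i/m)\le c(x)$ for the remaining eigenvalues, we get
$$\Delta\ge c(x)(3s-1-\omega)+\e m^2(\omega-u)\ge\e m^2(2s-2)>0.$$

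\noindent{\bf Case 3.} $t\ge2$. The last term of $\Delta$ is
$$X=m^2\sum_{j=1}^{t-1}\ln\Big(1+\frac j{m(m+j+1)}\Big)\ge\sum_{j=1}^{t-1}\frac{jm^2}{(m+1)(m+j)}\ge\frac{t(t-1)}4.$$
Since $u^2-\sum\mu_i^2\ge s(t-1)-t(m-u)$ and $(m-u)c(x)\le m/2-u/6$, we obtain
$$\Delta\ge\frac{t^2}6-\frac{3t}2+1+s\Big(\frac t6+\frac{t-2}2\Big)+X.$$
For $t\ge3$ this is at least $(5t^2-21t+24)/12>0$. For $t=2$ the number $s$ is even, so $\Delta\ge m^2/(m+1)^2-2/3>0$.
\end{proof}

\subsection{Robust graphs}

Let $\kappa=m/\ell^2$. An admissible graph $H$ with $|H|\ge2$ is {\em robust} if it has a connected spanning subgraph $P$ such that $\rho_P(e)\le1/\kappa$ for every edge $e$ of $P$. Then all degrees of $P$ are at least $\kappa$.

\begin{lemma}\label{sweep}
If $H$ is robust and $u\ge m-2$, then $y(H)\ge(t-o(u))\ell/m$.
\end{lemma}
\begin{proof}
Label the vertices $v_1,\ldots,v_n$ so that each $v_i$ with $i\ge2$ has a $P$-neighbor in $S_i=\{v_1,\ldots,v_{i-1}\}$. Let $C_i$ be the effective conductance in $H$ between $v_i$ and $S_i$. Then $C_i\ge\kappa$. By Cramer's rule, $C_i$ is the ratio of the principal minors of $L(H)$ obtained by deleting $S_i$ and $S_{i+1}$. Hence $\tau(H)=\prod_{i\ge2}C_i$.

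Let $v_i$ give a weight to each neighbor $v$. The weight is $1$ if $v\in S_i$. Otherwise it is $j/(j+1)$, where $j$ is the number of neighbors of $v$ in $S_i$. We have $(1-z)^2+jz^2\ge j/(j+1)$ for all $z$. Eliminating the values at the middle vertices $v$ in this way shows that $C_i$ is at least the sum of the weights.

Suppose that $k-z_i$ of these weights are nonzero, and let $\Pi_i$ be their product. We claim that
$$k\ln(C_i/k)\ge\ln\Pi_i-4z_i\ln\ell.$$
For $z_i\ge k/2$ this follows from $C_i\ge\kappa$. For $z_i<k/2$, let $\theta\ge1/2$ be the geometric mean of the nonzero weights. Then $C_i\ge(k-z_i)\theta$, so
$$k\ln(C_i/k)\ge k\ln(1-z_i/k)+\ln\Pi_i+z_i\ln\theta\ge\ln\Pi_i-3z_i.$$

A fixed vertex receives the weights $0,\frac12,\frac23,\ldots$ from its successive earlier neighbors, and the weight $1$ from the later ones. Therefore $\prod\Pi_i\ge k^{-n}$ and $\sum z_i\le n+s$. Summing over $i$ gives
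$$\ln\tau(H)\ge\Big(n-1-\frac nk\Big)\ln k-\frac{4(n+s)\ln\ell}k.$$
Thus $y(H)\ge t\ell/m-O((n+s)\ln\ell/m)$, and $n+s=u+m\le3u$.
\end{proof}

Call an admissible graph {\em basic} if $s\ge1$ and it is a single vertex, small, or robust. Put $b(H)=a+m\max\{h,0\}$.

\begin{lemma}\label{linear}
If $H$ is basic, then $y(H)+(s-2)\sigma\ge b(H)\ell/(3m)$.
\end{lemma}
\begin{proof}
The left side equals $\sigma a-W(H)$. For $K_1$ we have $a=m-2$ and $W<\ell$. For small $H$, convexity of $\gamma$ gives $W\le\gamma(a)\le a\ell/m$. This settles these two cases. Otherwise $u\ge m-2$ by \eqref{neg} and the definition of small. Lemma~\ref{sweep} then bounds the left side from below by $(1-o(1))u\ell/m$, while $b(H)\le2u$.
\end{proof}

\begin{lemma}\label{cut}
Let $F$ be admissible, and not both $k$-regular and robust. Then we can delete some $q_0$ edges so that the remaining graph $F'$ is connected, the components $P_i$ of $F'$ minus its bridges are single vertices or robust, and
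$$y(F)+(s(F)-2)\sigma\ge\frac{q_0\ell^2}{2m}+\frac\ell{3m}\sum_ib(P_i).$$
\end{lemma}
\begin{proof}
As long as possible, delete an edge which is not a bridge and has resistance above $1/\kappa$ in the current graph. Each deletion lowers $y$ by at least $1/\kappa$. An edge of $P_i$ has the same resistance in $P_i$ as in $F'$. So the $P_i$ are as stated, and they are basic by the hypothesis on $F$. We have $y(F')=\sum y(P_i)$ and $\sum(s(P_i)-2)=s(F)+2q_0-2$. Now apply Lemma~\ref{linear} and $1/\kappa-2\sigma\ge\ell^2/(2m)$.
\end{proof}

\section{Structure of the extremal graphs of odd degree}

In this section $k$ is odd. Then $m$ is even, and $a$ is even and nonnegative for every basic graph. For even $a$ with $0\le a\le m-2$, put
$$\Gamma(a)=W(Z_{a+1})=\ln\frac{m-2}{\phi(m-2-a)}-a\e,$$
where $\phi(j)=j$ for $j\ge2$, and $\phi(0)=(m-2)(m+1)/m^2<1$. Extend $\Gamma$ to all even $a\ge0$ by $\Gamma(a+m-2)=\Gamma(a)+\Gamma(m-2)$. Note that $\Gamma(m-2)=\ell-o(1)$, and that $\Gamma(a)=o(1)$ if $a=o(m)$.

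The increments $\Gamma(a+2)-\Gamma(a)$ are positive, periodic, and strictly increasing within the period $0\le a\le m-4$. So a sum of consecutive increments is least when it starts with a period, and greatest when it ends with one. Consequently
\begin{equation}\label{super}
\Gamma(a)+\Gamma(a')\le\Gamma(a+a'),
\end{equation}
with strict inequality if $a,a'>0$ and $a+a'\le m-2$. Also, for $0\le2q\le m-2$,
\begin{equation}\label{shift}
\Gamma(a+2q)\le\Gamma(a)+\ln(3q+3),\qquad\Gamma(a+m)\le\Gamma(a)+\ell+1.
\end{equation}

\subsection{Comparing a basic graph with $Z_i$}

Write $\hat a=\min\{a,m-2\}$.

\begin{lemma}\label{fine}
Let $H$ be basic with $a\le m+8m/\ell$. Then $W(H)\le\Gamma(\hat a)$, with equality only if $H$ is $M$ or some $Z_i$. If $H$ is robust, then $h\ge0$, and moreover:
\begin{itemize}
\item[\rm(i)] if $h\ge1$, then $W(H)\le\Gamma(\hat a)-h\ell/4$;
\item[\rm(ii)] if $h=0$ and $a\ge m-4$, then $W(H)\le\Gamma(\hat a)-1/10$.
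\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{small} and \eqref{neg}, it suffices to prove (i) and (ii). As $\sigma<2\ell/m$, Lemma~\ref{sweep} gives
\begin{equation}\label{coarse}
W(H)\le\frac{r\ell}m-h\ell+o(\ell)\frac um,\qquad u=hm+a+2,
\end{equation}
for any robust graph with $u\ge m-2$. This proves (i) for $h\ge2$. So let $h\in\{0,1\}$ and $n=|H|<3m$.

Let $A$ and $D$ be the adjacency and degree matrices of $H$. Let $1=x_1>x_2\ge\cdots\ge x_n$ be the eigenvalues of $(D+I)^{-1/2}(A+I)(D+I)^{-1/2}$. The matrix-tree theorem gives
$$\tau(H)\sum_v(d_v+1)=\prod_v(d_v+1)\prod_{i\ge2}(1-x_i).$$
Put $\Theta=-\sum_v\ln(1-\delta_v/m)$. Then \eqref{W} yields
\begin{equation}\label{norm}
W(H)\le-2h\ell-\frac{3r}{2m}+\ln\frac nm+\Theta-\sum_{i\ge2}\ln(1-x_i)+o(1).
\end{equation}
The trace of the matrix is $\sum_v1/(d_v+1)$. The trace of its square is no larger, by the inequality $2\alpha\beta\le\alpha^2+\beta^2$. Hence
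$$\sum_{i\ge2}x_i^2\le\sum_{i\ge2}x_i=\psi:=\frac{t+\eta}m,\qquad\text{where}\quad\eta=\sum_v\frac{\delta_v}{m-\delta_v}.$$

Let $j=m-r\ge1$, so that $s\le j+2+8m/\ell$. If $j\le m/\sqrt\ell$, then $s=o(m)$, so $\Theta$ and $\eta$ are $o(1)$. If $j>m/\sqrt\ell$, then $s\le2m$ and $m-\delta_v\ge\kappa$ give $\Theta=O(\ln\ell)$ and $\eta=O(\ell^2)$. In both cases
$$h+1-\psi=(1-o(1))j/m.$$

Let $h=0$. Then $x_i\le\sqrt\psi<1$ for $i\ge2$, so
$$-\sum_{i\ge2}\ln(1-x_i)\le\psi+\psi c(\sqrt\psi)\le-\ln(1-\sqrt\psi)\le\ln\frac2{1-\psi}.$$
If $j>m/\sqrt\ell$, then $W(H)=O(\ln\ell)$ is an upper bound far below $\Gamma(m-4)$. Otherwise \eqref{norm} gives
$$W(H)\le\ell-\ln j-(3/2-\ln4)+o(1),$$
and $3/2-\ln4>0.11$. This proves (ii) when $a\ge m-2$. When $a=m-4$, we have $j=s+2\ge3$ and $\Gamma(a)=\ell-\ln2+o(1)$, so (ii) holds again.

Let $h=1$. The subgraph $P$ has minimum degree at least $\kappa$, and so diameter at most $3n/\kappa$. Thus all resistances in $H$ are at most $\rho=3n/\kappa^2$. Any vector $f$ taking both signs satisfies $\max f(v)^2\le\rho f^\top L(H)f$. It follows that
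$$1-x_2\ge\frac1{mn\rho}\ge\frac1{27m\ell^4}.$$
From $\sum_{i\ge2}x_i^2\le\psi<2$ we also get $1-x_3\ge(2-\psi)/4$ and $x_4\le\sqrt{2/3}$. Therefore \eqref{norm} gives $W(H)\le-\ell+\ln(m/j)+O(\ln\ell)$. Finally, $a\ge m-1-j$ implies $\Gamma(\hat a)\ge\ln(m/j)-O(1)$, which proves (i).
\end{proof}

\begin{lemma}\label{rough}
Every basic graph satisfies $W(H)\le\Gamma(a)+o(\ell)a/m$.
\end{lemma}
\begin{proof}
For $a\le m$ use Lemma~\ref{fine}. If $a>m$, then $H$ is robust and \eqref{coarse} applies. For $h\ge0$ it gives $W\le\ell+o(\ell)a/m$, while $\Gamma(a)\ge\ell-o(1)$. For $h=-1$ it gives $W\le2\ell+o(\ell)a/m$, while $\Gamma(a)\ge2\ell-o(1)$ by \eqref{neg}.
\end{proof}

\subsection{Proof of Theorem~\ref{odd}}

Let $T\in\{2,4,\ldots,m\}$ be congruent to $n$ modulo $m$. Since $n\ge m^2$, there are $(T-1)$-spiders on $n$ vertices. They all have the number of spanning trees stated in the theorem, and for them $y$ equals
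$$y^*=y(Z_{T-1})+(T-1)\sigma=\sigma T-\Gamma(T-2)<2\ell.$$
Let $G$ be a connected $k$-regular graph on $n$ vertices with $y(G)\le y^*$. We must show that $G$ is a $(T-1)$-spider.

By Lemma~\ref{sweep}, $G$ is not robust. Lemma~\ref{cut} with $F=G$ gives $q_0\le4m/\ell$. Let $H_i$ be the subgraph of $G$ induced by the vertices of $P_i$. There are at least two of these parts, each is basic, and the contracted multigraph $Q$ has $q\le q_0$. We use the subscript $i$ for the parameters of $H_i$, and put $R=\sum r_i$. Then $R\equiv n\pmod m$, and \eqref{parts} reads
\begin{equation}\label{main}
y(G)\ge\sigma R-\sum_iW_i+\ln\tau(Q),\qquad\sum_ia_i=R-2+2q.
\end{equation}
Observe that each side of a bridge of $G$ has odd order, as $k$ is odd.

\medskip\noindent{\bf Step 1.} {\em $R=T$.}
Suppose $R=0$, so that $T=m$. Every part has even order, and hence $Q$ has no bridge. By Lemmas~\ref{multi}(ii) and \ref{fine} and by \eqref{super},
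$$y(G)\ge\ln|Q|+\frac\ell4\sum h_i-\Gamma(2q-2)\ge\ln\Big(|Q|+\sum h_i\Big)-o(1).$$
Since $|Q|+\sum h_i=n/m\ge m$, this is at least $\ell-o(1)$. But $y^*=\ell-3/2+o(1)$, a contradiction.

Suppose $R=Nm+T$ with $N\ge1$. Lemma~\ref{rough}, \eqref{super} and \eqref{shift} give
$$\sum W_i\le\Gamma(T-2)+\ln(3q+3)+N(\ell+o(\ell)).$$
As $\tau(Q)\ge q+1$ and $\sigma m=2\ell-O(1)$, we get $y(G)\ge y^*+N(\ell-o(\ell))$, again a contradiction.

Thus $R=T$, and Lemma~\ref{fine} applies to every part. By \eqref{main},
\begin{equation}\label{star}
\sum W_i\ge\Gamma(T-2)+\ln\tau(Q).
\end{equation}

\noindent{\bf Step 2.} {\em If $G$ has a partition into basic parts with $R=T$ and $q=0$, then $G$ is a $(T-1)$-spider.}
For such a partition \eqref{star} holds and $\sum a_i=T-2\le m-2$. Therefore
$$\Gamma(T-2)\le\sum W_i\le\sum\Gamma(a_i)\le\Gamma(T-2).$$
Equality forces each part to be $M$ or some $Z_i$, and at most one $a_i$ to be nonzero. So one part is $Z_{T-1}$, and every other part is $M$ or $Z_1$. Since $Q$ is a tree, $G$ is a $(T-1)$-spider.

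\medskip
From now on assume $q\ge1$, so that $\tau(Q)\ge2$. Let $a_1$ be the largest of the $a_i$, and put
$$j=m-T,\qquad j_1=m-2-\hat a_1.$$

\noindent{\bf Step 3.} {\em The part $H_1$ dominates.}
If $j\ge m/\sqrt\ell$, then $\sum W_i\le\Gamma(T-2+2q)=\Gamma(T-2)+o(1)$, contrary to \eqref{star}. Hence $j<m/\sqrt\ell$, and $\Gamma(T-2)\ge\frac12\ln\ell-o(1)$.

Let $a_0$ be the largest even integer not exceeding $m-2-m\ell^{-1/4}$. If $a_1\le a_0$, convexity gives
$$\sum W_i\le\frac{\Gamma(a_0)}{a_0}\sum a_i=\Big(\frac14+o(1)\Big)\ln\ell,$$
again contrary to \eqref{star}. So $j_1=o(m)$, and $\sum_{i\ge2}a_i\le j_1+2q=o(m)$. Now \eqref{star} becomes
\begin{equation}\label{gap}
\sum_i\big(\Gamma(\hat a_i)-W_i\big)+\ln\tau(Q)\le\ln\frac{\phi(j)}{\phi(j_1)}+o(1),
\end{equation}
where all terms of the sum are nonnegative.

\medskip\noindent{\bf Step 4.} {\em $H_1$ is a single vertex.}
Let $d$ edges of $Q$ at $H_1$ be non-bridges. The other $s_1-d$ edges at $H_1$ cut off disjoint sets of odd order, and each of these sets contributes at least $1$ to $R$. So $T\ge r_1+s_1-d$, which gives
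$$j\le j_1+d.$$
By \eqref{gap} we have $j>j_1$. Hence $d\ge2$, $j\ge2$, and Lemma~\ref{multi}(iii) gives $\tau(Q)\ge d$.

If $j_1\ge4$, then $\phi(j)/\phi(j_1)\le1+d/4\le3d/4$, contradicting \eqref{gap}. So $j_1\in\{0,2\}$, and $\phi(j)/\phi(j_1)\le(1+o(1))d$. Thus the sum in \eqref{gap} is $o(1)$, and
\begin{equation}\label{last}
\tau(Q)\le(1+o(1))d.
\end{equation}
By Lemma~\ref{fine}(i) and (ii), $H_1$ is not robust. It is therefore a single vertex $v$, and $j_1=0$. By Lemma~\ref{fine}(i), all other parts are small.

\medskip\noindent{\bf Step 5.} {\em The cycles of $Q$.}
The number $\tau(Q)$ is the product of the corresponding numbers for the blocks of $Q$. By \eqref{last} and Lemma~\ref{multi}(iii), every block other than a bridge contains $v$ and consists of parallel edges. Let these blocks have $d_1,d_2,\ldots\ge2$ edges. Then $\prod d_i\ge\frac65\sum d_i$ unless there is only one of them, or there are two and $d_1=d_2=2$.

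In the first case, merge $v$ with the other part $H_2$ of that block into a part $H$. The new contracted graph is a tree, and $R$ is unchanged because $r_2=o(m)$. So $a(H)\le T-2\le m-4$, and $H$ is small. By Step 2, $G$ is a $(T-1)$-spider.

In the second case $d=\tau(Q)=4$, so \eqref{gap} and $j\le d$ give $j=4$. Merge $v$ with the two parts $H_2,H_3$ of these blocks into $H$. Again the contracted graph is a tree and $R$ is unchanged, so $a(H)\le T-2=m-6$. But $r(H)\ge1$, and $v$ alone contributes $m-5$ to $s(H)$. Hence $H_2$ and $H_3$ are copies of $M$, and every part other than $H$ has $a=0$. So $H$ consists of two copies of $Z_{k-2}$ sharing $v$, and
$$W(H)=2\Gamma(m-4)-\Gamma(m-2)<\Gamma(m-6)$$
by strict convexity. This contradicts \eqref{star} for the new partition, and completes the proof.\qed

\section{Extremal graphs of even degree}

\begin{proof}[Proof of Theorem~\ref{even}]
Let $N=n/m$. The two vertices of degree $k-1$ in $M$ are at resistance $2/(k-1)$. So the necklace has $N(1+\frac2{k-1})\tau(M)^N$ spanning trees, which is the stated number. Let $G$ be extremal, so that $y(G)\le\ln N+w$. As $k$ is even, $G$ has no bridge and $s$ is even for every admissible graph.

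Choose an edge $e$ of maximum resistance, and put
$$Y=y(G-e)=y(G)+\ln(1-\rho_G(e)).$$
Lemma~\ref{cut} with $F=G-e$ gives $q_0\le2mY/\ell^2$ and $\sum b(P_i)\le3mY/\ell$. Each $P_i\ne M$ has $b\ge1$, at most $(m+1)b$ vertices, and $s\le3b$. So these components have at most $m^2Y$ vertices in total, and at most $mY$ edges of $G$ leave them.

Since $Y\le\ln N+w$ and $n\ge n_0(k)$, at least $N/2$ of the $P_i$ are copies of $M$. In $G$ they form at most $1+mY$ chains, so some chain has $\lambda\ge N/(2+2mY)$ copies. If $f$ is a linking edge of this chain, at least $\lambda-1$ bridges of $G-f$ separate the ends of $f$. Hence $1-\rho_G(e)\le1-\rho_G(f)\le1/\lambda$. It follows that $\exp(Y)\le3(1+mY)$, and so $Y\le2\ell$.

Let $H_i$ be the subgraph of $G$ induced by the vertices of $P_i$. The contracted multigraph $Q$ has no bridge, $|Q|\ge N/2$, and $q\le q_0+1=O(m/\ell)$. By \eqref{parts} and Lemmas~\ref{multi}(ii) and \ref{linear},
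$$\ln N+w\ge\ln(N/2)-(2q-2)\sigma+\frac\ell{3m}\sum b(H_i).$$
Thus $\sum b(H_i)=O(m/\ell)$. So every part is small and $\sum t(H_i)<m$. This sum is divisible by $m$, and therefore every part has exactly $m$ vertices and $|Q|=N$.

Lemma~\ref{small} now gives $\sum y(H_i)\ge-o(1)$, whence $\tau(Q)\le(1+o(1))N$. By Lemma~\ref{multi}(ii), $Q$ is a cycle. Every part then has $s=2$ and is a copy of $M$, so $G$ is the necklace.
\end{proof}

\subsection{Concluding remarks}

Problem~\ref{prob} remains open for small $k$, and for even $k$ when $k+1$ does not divide $n$. In the latter case the block $Z_1$, which absorbs the surplus vertices in Theorem~\ref{odd}, does not exist. We have not computed the lower bound on $k$ that our proof needs, and we expect that none is necessary in the odd case.

\begin{conjecture}\rm
The conclusion of Theorem~\ref{odd} holds for every odd $k\ge3$ and every even $n\ge(k+1)^2$.
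\end{conjecture}

\end{document}
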